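\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Optimal CUR Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boutsidis and Woodruff proved that every $m\times n$ matrix $A$ satisfies $\|A-CUR\|_F^2\le(1+\eps)\|A-A_k\|_F^2$ for some $C$ and $R$ made of $O(k/\eps)$ columns and rows of $A$ and some $U$ of rank $k$. They also showed that the factors can be found in input-sparsity time, or deterministically in polynomial time. We give a short, self-contained proof. Its main step visits each column once and either keeps or discards it. The current value of a potential is an average of its values after the two choices, so one choice does not increase it. This step replaces both spectral sparsification and adaptive sampling. The other ingredients are the SVD and one variance bound. The randomized algorithm takes time $O(\nnz(A))+(m+n)\poly(k/\eps)$, and the deterministic one takes time $O(mn\min\{m,n\})$.
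\end{abstract}

\section{Introduction}

A CUR decomposition approximates a matrix $A$ using a few of its own columns and rows. The benchmark is the truncated singular value decomposition $A_k$, a closest matrix to $A$ of rank at most $k$. Throughout, $\|\cdot\|$ is the Frobenius norm, $\dagger$ denotes the pseudo-inverse, and $\nnz(A)$ counts nonzero entries. We call a matrix $V$ \emph{orthonormal} if $V^\top V=I$.

\begin{definition}[The CUR problem]\label{def:cur}
The input is $A\in\R^{m\times n}$, an integer $1\le k<\rank(A)$, and $0<\eps<1$. The output is a matrix $C$ of $c$ columns of $A$, a matrix $R$ of $r$ rows of $A$, and $U\in\R^{c\times r}$ such that
\[
\|A-CUR\|^2\le(1+\eps)\|A-A_k\|^2 .
\]
\end{definition}

Boutsidis and Woodruff~\cite{BW} solved this problem with the optimal parameters $c,r=O(k/\eps)$ and $\rank(U)=k$. They sample by leverage scores, prune the sample by spectral sparsification, and enlarge it again by adaptive sampling. Several of these steps are then sketched to obtain a fast algorithm, or derandomized to obtain a deterministic one. This raises three questions.
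\begin{enumerate}
\item \textbf{Sparsification.} Can one avoid a factor $\log k$ in $c$ and $r$ without the barrier method of Batson, Spielman and Srivastava (BSS)?
\item \textbf{Adaptive sampling.} Can one reach error $1+\eps$ without first selecting columns that give a constant factor?
\item \textbf{One tool.} Can the fast and the deterministic algorithm use the same selection routine unchanged?
\end{enumerate}
One elementary lemma answers all three positively.

\subsection{Outline}

Subsection~\ref{sec:con} states the results, and Subsection~\ref{sec:over} reduces them to one primitive. Section~\ref{sec:prior} discusses earlier work. Section~\ref{sec:old} proves two standard sketching facts, which are needed only for speed. Section~\ref{sec:new} proves the selection lemma. Sections~\ref{sec:fast} and~\ref{sec:det} give the two algorithms, and Section~\ref{sec:lower} shows that their parameters are optimal.

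\subsection{Summary of contributions}\label{sec:con}

We give a new proof of the main theorem of~\cite{BW}, in the following form.

\begin{theorem}\label{thm:main}
A randomized algorithm solves the CUR problem with probability at least $3/4$, with $c,r=O(k/\eps)$ and $\rank(U)=k$, in time
\[
O(\nnz(A))+(m+n)\poly(k/\eps).
\]
\end{theorem}

The time in~\cite{BW} is $O(\nnz(A)\log n+(m+n)\poly(\log n,k,1/\eps))$. The logarithms were first removed in~\cite{SWZ}. The same selection lemma gives the deterministic result of~\cite{BW}, where the time was $O(mn^3k/\eps)$.

\begin{theorem}\label{thm:maindet}
A deterministic algorithm solves the CUR problem with $c,r=O(k/\eps)$ and $\rank(U)=k$ in time $O(mn\min\{m,n\})$.
\end{theorem}

As in~\cite{BW}, time counts arithmetic operations, and the SVD of an $m\times n$ matrix is charged $O(mn\min\{m,n\})$. We do not optimize constants or the degree of the polynomial. The proofs assume only basic linear algebra and Markov's inequality; all citations are for credit.

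\subsection{Overview of techniques}\label{sec:over}

The proof rests on one inequality (Lemma~\ref{lem:key}). For any matrices $M$ and $X$ whose product is defined, there is a set $J$ of columns of $M$ such that
\[
|J|+\|MX-P_JMX\|^2\le k+\|M-M_k\|^2+\|X\|^2 ,
\]
where $P_J$ is the orthogonal projector onto their span. Rescaling $M$ and $X$ trades the number of columns against the error.

\subsubsection{The CUR primitive}

We use this inequality to build a procedure $\textsc{Columns}(A,V)$. Given an orthonormal $V\in\R^{n\times d}$ with $d\le k$, it returns a matrix $C$ of $O(d/\eps)$ columns of $A$ and a matrix $T$ such that
\begin{equation}\label{eq:prim}
\|A-CTV^\top\|^2\le(1+\eps)\|A-AVV^\top\|^2 .
\end{equation}
Empty matrices are allowed, and for $d=0$ the procedure returns no columns. The deterministic version applies the inequality to $M=A$ and $X=V$. The fast version applies it to a sample of $O(d^2/\eps)$ columns. A sample this large can be analyzed by its variance alone.

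\subsubsection{CUR proto-algorithm}

We take from~\cite{BW} the idea of choosing the rows against a $k$-dimensional subspace of the span of $C$.

\begin{framed}
\noindent\textbf{Algorithm 1.} The input is $A$ and an orthonormal $V\in\R^{n\times k}$.
\begin{enumerate}
\item Let $(C,T_1)=\textsc{Columns}(A,V)$.
\item Let $Z$ be an orthonormal basis of the column span of $CT_1$.
\item Let $(R^\top,T_2)=\textsc{Columns}(A^\top,Z)$.
\item Return $C$, $R$ and $U=C^\dagger ZT_2^\top$.
\end{enumerate}
\end{framed}

The matrix $Z$ has at most $k$ columns, so $\rank(U)\le k$. They lie in the span of $C$, so $CUR=ZT_2^\top R$. If both calls satisfy~\eqref{eq:prim}, then
\begin{equation}\label{eq:chain}
\|A-CUR\|^2\le(1+\eps)\|A-ZZ^\top A\|^2\le(1+\eps)\|A-CT_1V^\top\|^2\le(1+\eps)^2\|A-AVV^\top\|^2 .
\end{equation}
The middle step holds because $ZZ^\top A$ is the closest matrix to $A$ with columns in the span of $Z$. It remains to supply $V$ and \textsc{Columns}.

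\section{Related work}\label{sec:prior}

Relative-error CUR began with the leverage-score sampling of Drineas, Mahoney and Muthukrishnan~\cite{DMM}. Boutsidis, Drineas and Magdon-Ismail~\cite{BDM} solved the column-only problem with $O(k/\eps)$ columns, by combining a variant of BSS~\cite{BSS} with adaptive sampling~\cite{DRVW}. Wang and Zhang~\cite{WZ} extended this to CUR with $O(k/\eps^2)$ rows, and~\cite{BW} reached $O(k/\eps)$ rows. Woodruff's monograph~\cite[Section~4.2]{W} presents that construction. Song, Woodruff and Zhong~\cite[Theorem~C.48]{SWZ} speed it up while keeping its selection tools. Table~\ref{tab} compares the proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|p{8cm}|}
\hline
Reference & Leading time & Tools besides an exact or approximate SVD\\ \hline
\cite{BW}, randomized & $\nnz(A)\log n$ & matrix concentration, sketched BSS, adaptive column and row sampling, Johnson--Lindenstrauss, sketched approximation in a subspace, sketched regression\\ \hline
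\cite{SWZ}, randomized & $\nnz(A)$ & selection tools of~\cite{BW}, further sampling and sketching\\ \hline
\cite{BW}, deterministic & $mn^3k/\eps$ & BSS, adaptive sampling, pairwise independent hashing\\ \hline
Theorem~\ref{thm:main} & $\nnz(A)$ & Lemma~\ref{lem:key}, the variance bound~\eqref{eq:var}\\ \hline
Theorem~\ref{thm:maindet} & $mn\min\{m,n\}$ & Lemma~\ref{lem:key}\\ \hline
\end{tabular}
\caption{Proofs of relative-error CUR with $c,r=O(k/\eps)$ and $\rank(U)=k$.}\label{tab}
\end{table}

A primitive like~\eqref{eq:prim} can also be approached through the active regression method of Chen and Price~\cite{CP}. This avoids adaptive sampling but rests on a randomized BSS argument. Simpler pivoting and volume-sampling methods for CUR are known, with error factors that grow with $k$~\cite{CK,HH}. Epperly~\cite{Ep} recently proved nearly optimal bounds for randomly pivoted Cholesky. For the guarantee considered here, the 2026 survey~\cite{EKN} refers to~\cite{BW}.

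The closest ancestors of Lemma~\ref{lem:key} come from determinantal sampling. Deshpande and Rademacher~\cite{DR} derandomized fixed-size volume sampling by conditional expectations, computed from characteristic polynomials; see~\cite{KO} for recent developments. Guruswami and Sinop~\cite{GS} used volume sampling to obtain relative error for $\|A-CC^\dagger A\|$ with $O(k/\eps)$ columns. Derezi\'nski, Khanna and Mahoney~\cite{DKM} analyzed column selection under the random-size law $\Pr(J)\propto\det((M^\top M)_{J,J})$, for which
\[
\Ex[I-P_J]=(I+MM^\top)^{-1},\qquad \Ex|J|=\sum_i\frac{\sigma_i(M)^2}{1+\sigma_i(M)^2}.
\]
Related projection identities appear in Lyons~\cite{L}. The existence of the set in Lemma~\ref{lem:key} follows from these known formulas. Our rule for finding it is a derandomization of the item-by-item sampler for this law~\cite{LGD,P}. What we add is a direct proof without determinants, and the observation that the lemma can do all the work of BSS and adaptive sampling in~\cite{BW}. Sampling first and pruning afterwards is an older idea~\cite{BMD}, also used in~\cite{BW}.

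\section{Sketching tools from existing literature}\label{sec:old}

The results in this section are known, and we prove them for completeness. We often use the Pythagorean identity
\begin{equation}\label{eq:pyth}
\|A-YV^\top\|^2=\|A-AVV^\top\|^2+\|AV-Y\|^2 ,
\end{equation}
valid for orthonormal $V\in\R^{n\times d}$ and any $Y\in\R^{m\times d}$.

\subsection{Sketched regression}

Let $V\in\R^{n\times d}$ be orthonormal with rows $v_i^\top$, where $d\ge1$. We use two kinds of random matrix $S\in\R^{n\times N}$.
\begin{itemize}
\item A \emph{leverage sample} has independent columns. Each equals $e_i/\sqrt{Np_i}$ with probability $p_i=\|v_i\|^2/d$, where $e_i$ is the $i$th standard basis vector.
\item A \emph{CountSketch} has independent rows. Each has one nonzero entry, a uniform sign in an independent uniform position. It can be drawn without knowing $V$.
\end{itemize}
In both cases $AS$ can be formed in time $O(\nnz(A)+(m+n)N)$. The next argument goes back to~\cite{S,DMM}, and its second-moment form for CountSketch to~\cite{MM,NN}.

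\begin{lemma}\label{lem:sketch}
Let $A\in\R^{m\times n}$, $E=A-AVV^\top$, $0<\eps<1$ and $N=\lceil4000d^2/\eps\rceil$. For $S$ of either kind, with probability at least $0.99$, the matrix $X=(V^\top S)^\dagger$ satisfies
\[
\|X\|^2\le2d\qquad\text{and}\qquad\|ASX-AV\|^2\le\frac\eps4\|E\|^2 .
\]
\end{lemma}

\begin{proof}
Every fixed matrix $F$ with columns $f_1,\dots,f_n$ satisfies
\begin{equation}\label{eq:var}
\Ex\|FSS^\top V-FV\|^2\le\frac{2d}{N}\|F\|^2 .
\end{equation}
Indeed, for a leverage sample, $FSS^\top V$ is the average of $N$ independent copies of $f_iv_i^\top/p_i$. Each has mean $FV$ and expected squared norm at most $d\|F\|^2$. For a CountSketch, $SS^\top$ has unit diagonal, and its entries above the diagonal are uncorrelated with mean $0$ and variance $1/N$. The left side is then $\frac1N\sum_{i<j}\|f_iv_j^\top+f_jv_i^\top\|^2\le\frac2N\|F\|^2\|V\|^2$.

Put $G=V^\top SS^\top V$. Apply~\eqref{eq:var} and Markov's inequality with $F=V^\top$ and with $F=E$, noting that $EV=0$. Except with probability at most $8d^2/N+32d/(\eps N)\le0.01$,
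\[
\|G-I\|\le\tfrac12\qquad\text{and}\qquad\|ESS^\top V\|^2\le\tfrac{\eps}{16}\|E\|^2 .
\]
Then the eigenvalues of $G$ are at least $1/2$, and $X=S^\top VG^{-1}$. Both claims follow, since $\|X\|^2=\tr G^{-1}$ and $ASX-AV=ESX=ESS^\top VG^{-1}$.
\end{proof}

\subsection{Input-sparsity-time approximate SVD}

The following result is due to Clarkson and Woodruff~\cite{CW}, and~\cite{BW} uses it as a black box. It follows from two applications of Lemma~\ref{lem:sketch}.

\begin{lemma}\label{lem:svd}
Let $A,k,\eps$ be as in Definition~\ref{def:cur}. In time $O(\nnz(A))+(m+n)\poly(k/\eps)$ one can compute an orthonormal $V\in\R^{n\times k}$ such that $\|A-AVV^\top\|^2\le(1+\eps)\|A-A_k\|^2$ with probability at least $0.98$.
\end{lemma}

\begin{proof}
Let $\delta=\eps/8$. Both applications use a CountSketch and accuracy $\delta^2$.

First apply Lemma~\ref{lem:sketch} to $A^\top$ and the top $k$ left singular vectors of $A$, with sketch $S_1$. By~\eqref{eq:pyth}, some $A'$ of rank at most $k$, with rows in the row span of $S_1^\top A$, satisfies $\|A-A'\|\le(1+\delta)\|A-A_k\|$. We compute only $S_1^\top A$ and an orthonormal basis $W$ of its row span, extended to $k$ vectors if it has fewer.

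Next apply the lemma to $A$ and $W$, with a fresh sketch $S_2$. It gives $B=AS_2(W^\top S_2)^\dagger$ with
\[
\|B-AW\|\le\tfrac\delta2\|A-AWW^\top\|\le\tfrac\delta2\|A-A'\|.
\]
Return $V=WQ$, where $Q$ holds the top $k$ right singular vectors of $B$. Both sketches have $\poly(k/\eps)$ columns, which gives the time bound.

The matrix $\tilde A=A+(B-AW)W^\top$ has $\tilde AW=B$. So by~\eqref{eq:pyth}, $B_kW^\top=BQV^\top$ is at least as close to $\tilde A$ as $A'=(A'W)W^\top$ is. Hence
\[
\|A-AVV^\top\|\le\|A-B_kW^\top\|\le2\|A-\tilde A\|+\|A-A'\|\le(1+\delta)^2\|A-A_k\| .
\]
Finally, $(1+\delta)^4\le e^{\eps/2}\le1+\eps$.
\end{proof}

\section{A column subset selection tool}\label{sec:new}

Let $M\in\R^{m\times N}$ have columns $a_1,\dots,a_N$. For $J\subseteq[N]=\{1,\dots,N\}$, let $P_J$ be the orthogonal projector onto the span of $\{a_j:j\in J\}$.

\subsection{Keeping or discarding a column}

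\begin{lemma}\label{lem:key}
For every matrix $X$ with $N$ rows and every integer $k\ge0$, there is $J\subseteq[N]$ with
\[
|J|+\|MX-P_JMX\|^2\le k+\|M-M_k\|^2+\|X\|^2 .
\]
\end{lemma}

\begin{proof}
We maintain disjoint sets $J$ of kept indices and $L$ of undecided indices, starting from $J=\emptyset$ and $L=[N]$. Define the cost of a vector $x\in\R^m$ by
\[
q(x)=\min_y\ \Big\|x-\sum_{i\in J\cup L}y_ia_i\Big\|^2+\sum_{i\in L}y_i^2 .
\]
Thus kept columns are free to use, and undecided columns are charged. Since $q(x)$ is the squared distance from $(x,0)$ to a linear subspace, $q$ is a positive semidefinite quadratic form. With $b$ running over the columns of $MX$, the potential is
\[
\Phi=|J|+\sum_{i\in L}q(a_i)+\sum_bq(b).
\]

At the start, the first sum equals $\min_Y\big(\|M-MY\|^2+\|Y\|^2\big)$. Taking $Y$ to be the projector onto the row span of $M_k$ bounds it by $\|M-M_k\|^2+k$. The second sum is at most $\|X\|^2$, as we see by using the columns of $X$ as coefficients. At the end, when $L=\emptyset$, we have $\Phi=|J|+\|MX-P_JMX\|^2$. So it suffices to decide one index without increasing $\Phi$.

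Take any $j\in L$ and write $a=a_j$. Let $q_0,\Phi_0$ be the cost and potential after deleting $j$ from $L$. Let $q_1,\Phi_1$ be those after moving $j$ from $L$ to $J$. Let $g$ be the symmetric bilinear form of $q_0$, and put $\gamma=q_0(a)$. Minimizing last over the coefficient $t$ of $a$ gives
\begin{equation}\label{eq:two}
\begin{aligned}
q_1(x)&=\min_t\,q_0(x-ta)&&=q_0(x)-\frac{g(x,a)^2}{\gamma},\\
q(x)&=\min_t\,\big(q_0(x-ta)+t^2\big)&&=q_0(x)-\frac{g(x,a)^2}{1+\gamma}.
\end{aligned}
\end{equation}
(If $\gamma=0$, then $g(\cdot,a)=0$ by Cauchy--Schwarz, and the first fraction is read as $0$.) With $p=\gamma/(1+\gamma)\in[0,1)$, these formulas show that
\[
q=p\,q_1+(1-p)\,q_0\qquad\text{and}\qquad q(a)=p .
\]
Therefore
\[
p\,\Phi_1+(1-p)\,\Phi_0=|J|+p+\sum_{i\in L\setminus\{j\}}q(a_i)+\sum_bq(b)=\Phi ,
\]
and so $\min\{\Phi_0,\Phi_1\}\le\Phi$.
\end{proof}

\subsection{Rescaling and running time}

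\begin{corollary}\label{cor:select}
Given $M\in\R^{m\times N}$, $X\in\R^{N\times d}$ and $s>0$, a deterministic algorithm finds, in time $O(mN\min\{m,N\})$, a set $J$ with
\[
|J|\le2(d+s)\qquad\text{and}\qquad\|MX-P_JMX\|^2\le\frac2s\,\|M-M_d\|^2\,\|X\|^2 .
\]
We write $J=\textsc{Select}(M,X,s)$.
\end{corollary}

\begin{proof}
Let $\rho=\rank(M)$. If $\rho\le d$, take a basis among the columns of $M$. If $X=0$, take $J=\emptyset$. Otherwise, since the claim is invariant under scaling $M$ or $X$, we may assume $\|M-M_d\|^2=s$ and $\|X\|^2=d+s$. Lemma~\ref{lem:key} with $k=d$ bounds both $|J|$ and the squared error by $2(d+s)$, as required.

For the running time, use an SVD to express the columns of $M$ in an orthonormal basis of their span, so that $M$ has $\rho$ rows. Store the symmetric matrix $H$ of $q$, initially $(I+MM^\top)^{-1}$, and the matrix $\Omega=\sum_{i\in L}a_ia_i^\top+\sum_bbb^\top$. Then $\Phi=|J|+\tr(H\Omega)$. As $d<\rho$, this setup fits in the stated time.

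To decide a column $a$, compute $h=Ha$ and $p=a^\top h$. If $p=0$, discard it. Otherwise~\eqref{eq:two} gives $g(x,a)=x^\top h/(1-p)$, so the matrices of $q_0$ and $q_1$ are
\[
H+\frac{hh^\top}{1-p}\qquad\text{and}\qquad H-\frac{hh^\top}{p}.
\]
In both cases $\Omega$ becomes $\Omega-aa^\top$. Each of the $N$ comparisons of $\Phi_0$ with $\Phi_1$ thus costs $O(\rho^2)$.
\end{proof}

\section{Input-sparsity-time CUR}\label{sec:fast}

\subsection{Algorithm description}

Compute $V$ by Lemma~\ref{lem:svd}. Then run Algorithm~1 with the following primitive, using fresh randomness in each call.

\begin{framed}
\noindent\textbf{Algorithm 2.} $\textsc{Columns}(A,V)$ for orthonormal $V\in\R^{n\times d}$.
\begin{enumerate}
\item Draw a leverage sample $S$ for $V$ with $N=\lceil4000d^2/\eps\rceil$ columns.
\item Let $M=AS$, $X=(V^\top S)^\dagger$ and $J=\textsc{Select}(M,X,160d/\eps)$.
\item The columns of $M$ indexed by $J$ are rescaled columns of $A$. Return the matrix $C$ of these columns of $A$, together with $T=C^\dagger MX$.
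\end{enumerate}
\end{framed}

\subsection{Running time analysis}

After Lemma~\ref{lem:svd}, the matrix $A$ is accessed only to extract $O(k^2/\eps)$ columns and rows. Every other step multiplies or factors matrices, or calls \textsc{Select}. In each such step one dimension is at most $m+n$ and the others are $O(k^2/\eps)$. The total time is $O(\nnz(A))+(m+n)\poly(k/\eps)$.

\subsection{Error bounds}

\subsubsection{An intermediate result}

\begin{lemma}\label{lem:prim}
Algorithm~2 returns at most $2d+320d/\eps$ columns, and it satisfies~\eqref{eq:prim} with probability at least $0.89$.
\end{lemma}

\begin{proof}
The count comes from Corollary~\ref{cor:select}. Let $E=A-AVV^\top$. The matrix $M-ES=AVV^\top S$ has rank at most $d$, so $\|M-M_d\|\le\|ES\|$. The definition of $S$ gives $\Ex\|ES\|^2\le\|E\|^2$. Hence, with probability at least $0.89$, we have both $\|M-M_d\|^2\le10\|E\|^2$ and the conclusions of Lemma~\ref{lem:sketch}. Since $CT=P_JMX$, Corollary~\ref{cor:select} and Lemma~\ref{lem:sketch} then give
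\[
\|MX-CT\|^2\le\frac{2\eps}{160d}\cdot10\|E\|^2\cdot2d=\frac\eps4\|E\|^2,
\qquad
\|AV-MX\|^2\le\frac\eps4\|E\|^2 .
\]
By the triangle inequality, $\|AV-CT\|^2\le\eps\|E\|^2$. Now~\eqref{eq:pyth} gives~\eqref{eq:prim}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We always have $c,r\le2k+320k/\eps$ and $\rank(U)\le k$. Apply Lemma~\ref{lem:prim} to each call, conditioned on the earlier random choices. With probability at least $1-0.02-2(0.11)>3/4$, Lemma~\ref{lem:svd} and both calls succeed. Then~\eqref{eq:chain} gives
\[
\|A-CUR\|^2\le(1+\eps)^3\|A-A_k\|^2 .
\]

If $\rank(U)<k$, a small perturbation makes the rank exactly $k$. The residual $\Delta=A-CUR$ is nonzero because $k<\rank(A)$. So for $x$ uniform in $[0,1]^n$, the number $\ell=\|\Delta x\|/\|x\|$ satisfies $0<\ell\le\|\Delta\|$ almost surely. Computing it takes one matrix--vector product with each of $A$, $R$, $U$ and $C$. Add columns and rows of $A$ until $c,r\ge k$, padding $U$ with zeros. Then raise $k-\rank(U)$ zero singular values of $U$ to $\eps\ell/(1+\|C\|\|R\|)$. This moves $CUR$ by at most $\eps\|\Delta\|$, so the squared error grows by a factor of at most $(1+\eps)^2$.

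Running everything with $\eps/10$ in place of $\eps$ proves the theorem, since $(1+\eps/10)^5\le1+\eps$. \qed

\section{Deterministic CUR}\label{sec:det}

\subsection{Algorithm description}

Run Algorithm~1 on the top $k$ right singular vectors of $A$, with the following primitive.

\begin{framed}
\noindent\textbf{Algorithm 3.} $\textsc{Columns}(A,V)$ for orthonormal $V\in\R^{n\times d}$.

\noindent Return the matrix $C$ of the columns indexed by $\textsc{Select}(A,V,2d/\eps)$, together with $T=C^\dagger AV$.
\end{framed}

\subsection{Running time analysis}

The SVD, the two calls to \textsc{Select} and the pseudo-inverses each cost $O(mn\min\{m,n\})$. The remaining steps cost $O(mnk)$, and $k<\min\{m,n\}$.

\subsection{Error bounds}

\begin{proof}[Proof of Theorem~\ref{thm:maindet}]
Since $\|V\|^2=d$, Corollary~\ref{cor:select} gives
\[
\|AV-CT\|^2\le\eps\|A-A_d\|^2\le\eps\|A-AVV^\top\|^2 .
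\]
By~\eqref{eq:pyth}, Algorithm~3 satisfies~\eqref{eq:prim}. By Corollary~\ref{cor:select} and~\eqref{eq:chain}, the output of Algorithm~1 has
\[
c,r\le2k+4k/\eps,\qquad\rank(U)\le k,\qquad\|A-CUR\|^2\le(1+\eps)^2\|A-A_k\|^2 .
\]
Finish as in Section~\ref{sec:proof}, now computing $\ell=\|A-ZT_2^\top R\|$ directly.
\end{proof}

\section{Lower bound}\label{sec:lower}

For completeness we verify that the parameters are optimal. The matrix below differs from the one in~\cite{BW}. It is a symmetric variant of the standard example for column selection~\cite{DV,BDM,GS}.

\begin{theorem}
For every $k\ge1$ and $0<\eps\le1/3$, there is a symmetric matrix $A$ for which every solution of the CUR problem has $c,r\ge k/(6\eps)$ and $\rank(U)\ge k$.
\end{theorem}

\begin{proof}
Fix an integer $t\ge1/\eps^2$. Let $A$ be block diagonal with $k$ copies of $(I_t+k\mathbf 1\mathbf 1^\top)^{1/2}$, where $\mathbf 1$ is the all-ones vector. Then $k$ squared singular values of $A$ equal $1+kt$ and the rest equal $1$, so $\tau=\|A-A_k\|^2=k(t-1)$. A matrix of rank less than $k$ has squared error at least $\tau+1+kt>2\tau$. Hence $\rank(U)\ge k$.

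We may assume that the columns of $C$ are distinct, with $c_i$ of them from block $i$. The squared distance from any other column of that block to the span of $C$ is the Schur complement
\[
1+k-\frac{k^2c_i}{1+kc_i}=1+\frac{k}{1+kc_i}\ge1+\frac1{1+c_i}.
\]
Summing over columns and using convexity,
\[
(1+\eps)\tau\ge\|A-CC^\dagger A\|^2\ge\sum_{i=1}^k\Big(t-1-c_i+\frac{t+1}{1+c_i}\Big)\ge\tau-c+\frac{tk^2}{k+c}.
\]
If $c>k/\eps$ we are done. Otherwise $c\le\eps kt$, so $tk^2/(k+c)\le\eps\tau+c\le2\eps kt$. This gives $c\ge k/(2\eps)-k\ge k/(6\eps)$. Since $A$ is symmetric, the same bound holds for $r$.
\end{proof}

\end{document}
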